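\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cone}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\cang}{\overline{\angle}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Coxeter groups with locally connected boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a CAT(0) boundary of an irreducible Coxeter group, other than the infinite dihedral group, is locally connected if and only if the defining graph has no virtual factor separator. This determines all Coxeter groups with locally connected boundary.
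\end{abstract}

\maketitle

\section{Introduction}

An isometric action is \emph{geometric} if it is proper and cocompact. A \emph{boundary} of a group is the visual boundary $\partial X$ of a CAT(0) space $X$ on which the group acts geometrically. Let $(W,S)$ be a Coxeter system, always with $S$ finite. By Moussong's theorem \cite[Chap~12]{Davis}, the group $W$ has a boundary. We write $W_T=\langle T\rangle$ for $T\subseteq S$, and $T$ is \emph{spherical} when this group is finite. The \emph{defining graph} has vertex set $S$, two vertices being \emph{adjacent} when they form a spherical pair.

We are concerned with the problem of reading off from $(W,S)$ whether a boundary of $W$ is locally connected. For right-angled $W$, Mihalik, Ruane and Tschantz \cite{MRT} identified an obstruction, called a virtual factor separator. It has remained open whether this is the only one. We review the earlier work before giving the definition. See also the survey \cite[\S4]{Dani}.

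The boundary of a one-ended hyperbolic group is locally connected, by the work of Bestvina and Mess \cite{BM} and the cut point theorem of Bowditch and Swarup \cite{Swarup}. For CAT(0) groups this fails already for $F_2\times\mathbb Z$, and Mihalik and Ruane \cite{MR} described a class of splittings that force it to fail. Moreover, Croke and Kleiner \cite{CK} showed that a group can have non-homeomorphic boundaries. Thus it is not even clear that local connectivity is a property of the group. For groups with isolated flats, where the boundary is unique, Hruska and Ruane \cite{HR} characterised local connectivity in terms of splittings.

For one-ended right-angled Coxeter groups without virtual factor separators, local connectivity was proved in \cite{MRT} under the additional hypothesis that no join of two non-spherical sets separates the defining graph. Camp and Mihalik \cite{CM} replaced that hypothesis by the absence of $\mathbb Z^3$ subgroups. We are not aware of further progress on visual boundaries, though Cordes and Levcovitz \cite{CL} have studied the analogous question for Morse boundaries. We remove both the additional hypotheses and the restriction to right angles.

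\begin{mainthm*}
Let $(W,S)$ be an irreducible Coxeter system, with $W$ not infinite dihedral, and let $W$ act geometrically on a $\mathrm{CAT}(0)$ space $X$. Then $\partial X$ is locally connected if and only if $S$ has no virtual factor separator.
\end{mainthm*}

Here is the definition. For $T\subseteq S$, let $T^\perp$ consist of the generators outside $T$ commuting with all of $T$, so that $\emptyset^\perp=S$. We call the irreducible components of $T$ its \emph{factors}, and reserve the word \emph{component} for connectivity. Let $T^\infty$ be the union of the non-spherical factors of $T$. A set $C\subset S$ \emph{separates} $S$ if the subgraph induced on $S\setminus C$ has at least two components. It is a \emph{virtual factor separator} if in addition $(C^\infty)^\perp$ is non-spherical.

\begin{cor}\label{cor:all}
A boundary of a Coxeter group $W$ is locally connected if and only if each factor of $S$ either generates an infinite dihedral group or has no virtual factor separator. In particular, either all the boundaries of $W$ are locally connected, or none of them is.
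\end{cor}

Our proof resembles the scheme with which Huang and Przytycki \cite{HP} approached the Twist Conjecture, since proved by Fioravanti \cite{F}, and borrows from it the folding in Lemma~\ref{lem:track}. There, as in \cite{CP}, a marking selects a side of a wall, and two elementary moves preserve this side. Hence each component of $S\setminus(s\cup s^\perp)$ selects a side. One then minimises a complexity, and shows by folding galleries that all the components agree. Our markings select instead a component of a thin cone of almost geodesic continuations of a segment in $X$. The set $s\cup s^\perp$ becomes an intersection of sets $T\cup T^\perp$ with $T=T^\infty$, and the complexity counts the generators that still commute with a part of that segment. We show again that at minimal complexity all the components agree. We use no theorem of \cite{HP}.

Deducing local connectivity by pushing paths to infinity goes back to \cite{BM} and \cite{MRT}. Proposition~\ref{prop:straight} is modelled on the description of geodesics in tree space by Owen and Provan \cite{OP}.

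\medskip

\noindent\textbf{Organisation.}
Section~\ref{sec:prelim} collects facts about walls, and compares galleries with geodesics of $X$. From Section~\ref{sec:barriers} on (except for Section~\ref{sec:end}), \textbf{$W$ is irreducible, infinite and not affine}. In Section~\ref{sec:barriers} we restrict the intersections of walls on the two sides of a gallery that uses its labels many times. Section~\ref{sec:targets} introduces the complexity and contains the main metric estimate. We compare markings in Section~\ref{sec:markings} and conclude in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Chambers and walls}
Our references for this subsection are \cite{AB,Davis}. We call the elements of $W$ \emph{chambers}, and the edge-paths of the Cayley graph \emph{galleries}. The \emph{support} of a gallery is the set of its labels, and $\ell$ is the word length. The set of chambers on minimal galleries from $g$ to $h$ is denoted by $I(g,h)$. A set of chambers is \emph{convex} if together with $g,h$ it contains $I(g,h)$.

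We identify a reflection with its \emph{wall}, which divides $W$ into two convex half-spaces. A gallery is minimal exactly when it crosses no wall twice. Two walls \emph{meet} if all four intersections of their half-spaces are non-empty. Distinct walls that do not meet generate an infinite group. A \emph{chain} is a sequence of walls bounding strictly nested half-spaces. Families of pairwise meeting walls have bounded size \cite{NR}. Thus, by Ramsey's theorem, any sufficiently large set of walls crossed by a minimal gallery contains a chain of prescribed length.

Write $x\le y$ if $x\in I(1,y)$. A gallery is \emph{ascending} if it increases in this order. The \emph{shadow} $\Sh(x)=\{y\mid y\ge x\}$ is convex. By \cite{BrH}, there are only finitely many sets of the form $x^{-1}\Sh(x)$. A generator $s$ is an \emph{ascent} of $x$ if $xs>x$, and a \emph{descent} otherwise. The descents of $x$ form a spherical set. In particular, $\Sh(x)\cap xW_T$ is infinite for non-spherical $T$. If $s,s'$ are adjacent ascents of $x$, then $x$ is the least chamber of $xW_{\{s,s'\}}$, and the opposite chamber is the greatest.

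A \emph{residue} is a coset $R=gW_T$. Its stabiliser $P=gW_Tg^{-1}$ is a \emph{parabolic subgroup}, and the walls crossing $R$ are exactly those in $P$. The walls crossed by any gallery in $R$ with support $T$ generate $P$. The projection $\pi_R\colon W\to R$ is $P$-equivariant, and $\pi_R(x)\in I(x,v)$ for all $v\in R$. The walls separating $\pi_R(x)$ from $\pi_R(x')$ are exactly the walls in $P$ separating $x$ from $x'$.

\subsection{Parabolic subgroups}
Every subset of $W$ lies in a smallest parabolic subgroup, denoted by $\Pc(\cdot)$. Nested parabolic subgroups of equal rank coincide. For us \emph{affine} means irreducible affine, the infinite dihedral group included. Proper parabolic subgroups of an affine group are finite. We need two further facts. The first is \cite[Lem~2.25]{AB}, and the second is due to Deodhar \cite{Deodhar}, see also \cite[\S3.1]{Krammer}.

\begin{enumerate}
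\item[(P1)] If $u$ is shortest in $W_LuW_T$, then $W_L\cap uW_Tu^{-1}=W_{L\cap uTu^{-1}}$.
\item[(P2)] If $T=T^\infty$ and $uTu^{-1}\subseteq S$, then $u\in W_{T^\perp}$. The centraliser of such $W_T$ is $W_{T^\perp}$, and its normaliser is $W_T\times W_{T^\perp}$.
\end{enumerate}

Thus an infinite irreducible parabolic subgroup $P$ has trivial centre, and its centraliser $P^\perp$ is parabolic. If two such subgroups commute, their product is parabolic. Note that $\Pc(\alpha)$ is infinite and irreducible for any chain $\alpha$ of at least two walls. The following is part of the Grid Lemma of Caprace and Marquis.

\begin{thm}[{\cite[Lem 2.8]{CaMa}}]\label{thm:grid}
There is $n_0=n_0(W,S)$ with the following property. Let $\alpha,\beta$ be chains of at least $2n_0+2$ walls, and let $\alpha^\circ,\beta^\circ$ be obtained by removing $n_0$ walls from each of their ends. Suppose that each wall of $\alpha$ meets each wall of $\beta$. Then $\Pc(\alpha^\circ)$ commutes with $\Pc(\beta^\circ)$, or $\Pc(\alpha)=\Pc(\beta)$ is affine.
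\end{thm}

\begin{cor}\label{cor:grid}
There is $n_1=n_1(W,S)$ with the following property. Let $\alpha$ be as above and let $P=\Pc(\alpha^\circ)$. Among the walls that are crossed by a given minimal gallery and meet each wall of $\alpha$, at most $n_1$ lie outside $P\cup P^\perp$.
\end{cor}

\begin{proof}
Otherwise such walls contain a chain $\beta$ of length $2n_0+2$. By Theorem~\ref{thm:grid}, we have $\beta^\circ\subset P^\perp$ or $\beta\subset\Pc(\alpha)=P$, contradiction.
\end{proof}

\subsection{Geodesics and galleries}
Let $W$ act geometrically on a CAT(0) space $(X,d)$. We fix $x_0\in X$, write $g$ for $gx_0$, and put $|g|=d(1,g)$. \textbf{Constants, including those implicit in $O(\cdot)$, depend only on $(W,S)$, the action, and $x_0$.} Distances are measured in $X$ unless we say otherwise. The limit set of $U\subseteq W$ in $\partial X$ is denoted by $\Lambda U$.

The orbit map is a quasi-isometry. Hence each geodesic is \emph{followed} by a gallery, whose chambers are at distance $O(1)$ from points advancing monotonically along the geodesic. The next lemma is a weak form of a theorem of Mihalik and Tschantz \cite{MT}. We prove it by folding.

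\begin{lem}\label{lem:track}
For $g,h\in W$, each point of $[g,h]$ is at distance $O(1)$ from $I(g,h)$. Hence if $U$ is convex, each ray from a chamber of $U$ to a point of $\Lambda U$ stays at distance $O(1)$ from $U$.
\end{lem}

\begin{proof}
Let $k$ be a chamber within distance $D$ of a point $p\in[g,h]$. Let $r$ be a wall separating $k$ from both $g$ and $h$. The galleries from $g$ to $k$ and from $k$ to $h$ following $[g,p]$ and $[p,h]$ both cross $r$. So each of these segments contains a point whose displacement by $r$ is bounded in terms of $D$. Displacement functions are convex, so $d(k,rk)$ is bounded in terms of $D$. By properness, so is the number of such $r$.

Twice this number equals $\ell(g^{-1}k)+\ell(k^{-1}h)-\ell(g^{-1}h)$. Replacing $k$ by $rk$ decreases this quantity, and changes $D$ by a controlled amount. Starting with $D=O(1)$, we reach $I(g,h)$ after $O(1)$ such steps.
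\end{proof}

\begin{lem}\label{lem:product}
Let $T_1,\dots,T_n\subseteq S$ be pairwise disjoint and commuting, with union $T$. There is a closed convex $W_T$-invariant subspace $Y_1\times\dots\times Y_n\subseteq X$ such that $W_{T_j}$ acts only on the coordinate $Y_j$. In particular, for $w_j,w_j'\in W_{T_j}$,
\[
d(w_1\cdots w_n,w_1'\cdots w_n')=\Big(\sum_j d(w_j,w_j')^2\Big)^{1/2}+O(1).
\]
\end{lem}

\begin{proof}
Monod's splitting theorem \cite[Cor~10]{Monod} provides such a subspace for any product of groups acting on a proper CAT(0) space without a fixed point at infinity. We apply it to the closed convex hull $Y$ of $W_Tx_0$.

Suppose that $W_T$ fixes $\xi\in\partial Y$. Then the ray $[x_0,\xi)$ lies in the closed convex set $Z=\{x\in X\mid d(x,sx)\le d(x_0,sx_0)\text{ for all }s\in T\}$. For chambers $g$ near $Z$, the tuple $(g^{-1}sg)_{s\in T}$ takes finitely many values. So the centraliser of $T$ acts cocompactly on $Z$. By \cite{GO}, $Z$ is almost geodesically complete: from each of its points there is a ray passing uniformly close to any other. Taking a limit, we find a line in $Z$ from $\xi$ to some $\xi'$. The group $W_T$ fixes $\xi'$, and preserves its Busemann function since it is generated by involutions. This convex function is thus bounded above on $Y$. But it tends to $+\infty$ along $[x_0,\xi)$, contradiction.
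\end{proof}

\begin{remark}\label{rem:flat}
Let $T$ be affine. Then $W_T$ acts cocompactly on a flat in $X$ \cite[Cor~II.7.2]{BH}. By Bieberbach's theorem, this action is affinely conjugate to the standard one. We choose an origin in the interior of the fundamental alcove, and identify $g\in W_T$ with the image of the origin under $g$. This changes distances by $O(1)$ and gives a meaning to $\tau g$ for $\tau\in\mathbb R$. If $\tau\ge1$, then $\tau g$ lies beyond every wall separating the origin from $g$. Hence it is at distance $O(1)$ from $\Sh(g)\cap W_T$.
\end{remark}

\section{Barriers}\label{sec:barriers}

Recall that from now on $W$ is irreducible, infinite and not affine.

\begin{defn}
An \emph{$m$-fold barrier with support $K$} is a minimal gallery divided into $m$ consecutive \emph{pieces}, each with support $K$.
\end{defn}

\begin{lem}\label{lem:fill}
There is a constant $m_0$ with the following property. Consider a barrier starting at $g$ with support $K$. Let $K'$ be a factor of $K$ and let $P=gW_{K'}g^{-1}$. Choose $m_0$ walls in $P$ crossed by distinct pieces. Then their parabolic closure is $P$, and $P$ is infinite.
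\end{lem}

We will use the following observation. Let a minimal gallery cross a wall $r$ not lying in a parabolic subgroup $Q$. Then
\begin{equation}\label{eq:meet}
\begin{gathered}
\text{$r$ meets all the walls in $Q$ crossed before $r$,}\\
\text{or all the walls in $Q$ crossed after $r$.}
\end{gathered}
\end{equation}
Indeed, a residue with stabiliser $Q$ lies on one side of $r$. A wall in $Q$ crossed by the gallery on the other side is thus dual to edges on both sides of $r$.

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
For large $m_0$, the chosen walls contain a long chain $r_1,r_2,\dots$. Colour each pair $a<b$ by the rank of $\Pc(r_a,\dots,r_b)$. Ramsey's theorem gives a long monochromatic sequence of indices. The closures corresponding to pairs of these indices are then all equal to one infinite subgroup $Q\subseteq P$.

Let $\alpha$ be the part of the chain spanned by the first $2n_0+2$ of these indices, and $\beta$ the part spanned by the last $2n_0+2$. Then $\Pc(\alpha^\circ)=\Pc(\beta^\circ)=Q$. We can assume that more than $2n_1$ entire pieces lie between $\alpha$ and $\beta$. By \eqref{eq:meet} and Corollary~\ref{cor:grid}, one of these pieces crosses only walls in $Q\cup Q^\perp$. These walls generate $gW_Kg^{-1}$, so $Q$ is normal in $P$. Since $P$ is irreducible, $Q=P$.
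\end{proof}

\begin{prop}\label{prop:barrier}
There are constants $m\ge\max\{m_0,2|S|^2\}$ and $n_2$ with the following property. Let a minimal gallery contain an $m$-fold barrier, and let $P$ be as in Lemma~\ref{lem:fill}. Let $\A$ be a set of more than $n_2$ walls in $P$ crossed before the barrier. Let $\B$ be a set of walls crossed after the barrier, each meeting every wall of $\A$. Then all but at most $n_2$ walls of $\B$ lie in $P^\perp$ or, if $P$ is affine, in $P\cup P^\perp$.
\end{prop}

\begin{proof}
Take $m\ge 4m_0+2n_1$ and $n_2$ large. If the conclusion fails, there are chains $\alpha\subseteq\A$ and $\beta\subseteq\B$ of length $4n_0+2$, with $\beta$ made of exceptional walls. Put
\[
F=\Pc(\alpha^\circ),\quad F_1=\Pc(\alpha^{\circ\circ}),\quad G=\Pc(\beta^\circ),\quad G_1=\Pc(\beta^{\circ\circ}).
\]
By Theorem~\ref{thm:grid}, either $F$ and $G$ commute, or all four groups are equal and affine. In both cases $FG$ is parabolic. Apply \eqref{eq:meet} to $FG$, and Corollary~\ref{cor:grid} to $\alpha^\circ$ and $\beta^\circ$. It follows that all but at most $2n_1$ walls of the barrier lie in one of $F,G,F_1^\perp,G_1^\perp$.

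Each piece crosses a wall in $P$. So by Lemma~\ref{lem:fill} one of these four parabolic subgroups contains $P$. It is not $F_1^\perp$, since $F_1\subseteq P$. If $F$ and $G$ commute, then $G\subseteq F_1^\perp$ and $F\subseteq G_1^\perp$. Thus $P\subseteq G_1^\perp$, and so $\beta^{\circ\circ}\subset P^\perp$. In the affine case we get $P=F\supset\beta$. Both conclusions contradict the choice of $\beta$.
\end{proof}

We fix this value of $m$ for the rest of the article.

\begin{lem}\label{lem:star}
For each chamber $x$, there is an ascending $m$-fold barrier with support $S$ and length $O(1)$ starting at $x$.
\end{lem}

We choose such a barrier and denote its last chamber by $x^*$.

\begin{proof}
There are finitely many sets $x^{-1}\Sh(x)$, so we can disregard the length. Let $T(x)$ be the set of labels occurring on ascending galleries from $x$. It suffices to prove $T(x)=S$ for all $x$. Choose $x'\ge x$ with $T=T(x')$ minimal. Then $T\ne\emptyset$, and some infinite ascending gallery from $x'$ uses each label in $T$ infinitely often.

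If $T\ne S$, pick $s\notin T\cup T^\perp$. It is a descent of each chamber $g$ of that gallery. The wall $gsg^{-1}$ does not cross $x'W_T$, so it is one of the finitely many walls separating $1$ from $x'$. Hence $s$ commutes with an element whose reduced expressions have support $T$. This contradicts $W_T\cap sW_Ts=W_{T\cap s^\perp}$, which follows from (P1).
\end{proof}

\begin{cor}\label{cor:neck}
If $g\le x$ and $h\ge x^*$, then $[g,h]$ passes at distance $O(1)$ from $x$.
\end{cor}

\begin{proof}
Let $k$ run along a gallery following $[g,h]$. Among the walls separating $k$ from $x$, let $a(k)$ count those separating $g$ from $x$, and let $b(k)$ count those separating $x^*$ from $h$. By Lemma~\ref{lem:track}, we have $\ell(x^{-1}k)\le a(k)+b(k)+O(1)$. The chambers $x,k,g,h$ show that each wall of the first kind meets each wall of the second. Proposition~\ref{prop:barrier} with $P=W$ gives $\min\{a(k),b(k)\}\le n_2$. Since $b(g)=a(h)=0$, the first $k$ with $a(k)\le n_2$ has $b(k)\le n_2+1$.
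\end{proof}

\section{Continuing geodesics through product residues}\label{sec:targets}

In this section we describe how to continue a geodesic, almost without turning, from one product residue into another (Proposition~\ref{prop:straight}). Only the statement of that proposition is needed later, and its proof can be postponed.

\subsection{Complexity}
For $L\subseteq S$ and a chamber $x$, put $L(x)=(S\cap x^{-1}W_Lx)^\infty$.

\begin{lem}\label{lem:state}
\begin{enumerate}[(i)]
\item Each descent of $x$ lies in $L(x)\cup L(x)^\perp$.
\item If $s$ is an ascent of $x$, then $L(xs)\subseteq L(x)$, with equality exactly when $s\in L(x)\cup L(x)^\perp$. In particular, $L(x)\subseteq L$.
\item An ascending gallery from $x$ with support disjoint from $L(x)$ crosses $O(1)$ walls in $W_L$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $T=L(x)$ and let $s$ be a descent. If $xsx^{-1}\in W_L$, then $s\in T\cup T^\perp$ by the definition of $T$. Otherwise $s$ is also a descent of the shortest element $u$ of $W_Lx$. Since $uW_Tu^{-1}\subseteq W_L$, we have $W_Lu=W_LuW_T$, and (P1) gives $uTu^{-1}\subseteq L$. By (P2), $u\in W_{T^\perp}$, so $s\in T^\perp$.

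(ii) Any $s\in L(x)\cup L(x)^\perp$ normalises $W_{L(x)}$, whence $L(x)\subseteq L(xs)$. By (i), this applies to the chamber $xs$ and its descent $s$, giving $L(xs)\subseteq L(x)$. If equality holds, then (i) for $xs$ gives $s\in L(x)\cup L(x)^\perp$.

(iii) Suppose that there are many such walls, and cut the gallery after each of them. Colour each pair of cut points by the support of the subgallery between them. Ramsey's theorem gives a barrier with many pieces, each crossing a wall in $W_L$. We can assume that $m_0$ of these walls, from distinct pieces, correspond to the same factor $K'$ of its support. Let $x'$ be the first chamber of the barrier. By Lemma~\ref{lem:fill} and (ii), we have $K'\subseteq L(x')\subseteq L(x)$, contradiction.
\end{proof}

For the rest of the section, \textbf{fix $K\subseteq S$, $q\in W_K$ with $|q|>0$, and $y\ge q$, such that a minimal gallery from $q$ to $y$ begins with an $m$-fold barrier with support $K$}. Constants will not depend on these data. The factors $K_i$ of $K$ are non-spherical by Lemma~\ref{lem:fill}. Write $q=\prod q_i$ with $q_i\in P_i=W_{K_i}$, and put
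\[
\mu_i=|q_i|^2\Big/\sum_{i'}|q_{i'}|^2,\qquad L_i=K_i^\perp.
\]
Let $\LL$ consist of all the sets $L_i$, and of those $K_i$ that are affine.

\begin{defn}
The \emph{complexity} and the \emph{neutral set} of a chamber $x$ are
\[
\kappa(x)=\sum_{L\in\LL}|L(x)|,\qquad N(x)=\bigcap_{L\in\LL}\big(L(x)\cup L(x)^\perp\big).
\]
\end{defn}

By Lemma~\ref{lem:state}, an ascent in $N(x)$ changes no $L(x)$. Each $s\notin N(x)$ is an ascent with $\kappa(xs)<\kappa(x)$. Since $S$ is irreducible and $S\notin\LL$, we have $N(x)=S$ exactly when $\kappa(x)=0$. Thus an ascending gallery with support $S$ decreases any positive complexity. As $\kappa\le 2|S|^2\le m$, we always have $\kappa(x^*)=0$.

\subsection{Targets}
Fix $z\ge y$. Let $N_j$ be the non-spherical factors of $N(z)$, and let $Q_j=zW_{N_j}z^{-1}$. Each $N_j$ is contained in $L_i(z)$ or disjoint from it. Put
\[
J(i)=\{j\mid N_j\cap L_i(z)=\emptyset\}.
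\]
Thus $P_i$ commutes with $Q_j$ whenever $j\notin J(i)$.

We call $i$ \emph{flat} if $K_i$ is affine and $K_i(z)\neq\emptyset$. Then $K_i(z)=K_i$, and $z\in W_{K_i}\times W_{L_i}$ by (P2). Hence $K_i\subseteq L_{i'}(z)$ for $i'\ne i$. It follows that $K_i$ is one of the factors $N_j$, and we call that $j$ \emph{flat} as well. We have $Q_j=P_i$ and $J(i)=\{j\}$, and $j$ lies in no other $J(i')$. Each $x\in W_{K_i}\times W_{L_i}$ has a \emph{$K_i$-coordinate} in $W_{K_i}$, to which Remark~\ref{rem:flat} applies.

\begin{defn}
A \emph{plan} is a family of numbers $\mu_{ij}\ge0$, vanishing for $j\notin J(i)$, with $\sum_j\mu_{ij}=\mu_i$. We put $\nu_j=\sum_i\mu_{ij}$.

Let $0\le t\le|q|$ and $\sigma\ge\max\{1,d(q,z)\}$. A \emph{target of $z$ at time $t$ with error $\sigma$} is a chamber $h=z\prod h_j\ge z$, with $h_j\in W_{N_j}$, such that for some plan
\begin{enumerate}[(i)]
\item $|h_j|$ differs from $t\sqrt{\nu_j}$ by at most $\sigma$, for each non-flat $j$, and
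\item the $K_i$-coordinate of $h$ is within $\sigma$ of $(1+t/|q|)q_i$, for each flat $i$.
\end{enumerate}
\end{defn}

The segment $[1,q]$ moves in $P_i$ with squared speed about $\mu_i$. A plan hands that quantity on to those $Q_j$ in which a geodesic cannot move at the same time.

\begin{prop}\label{prop:straight}
Let $h$ be such a target, and let $a\in[q,1]$ be at distance $t$ from $q$. Then $d(q,h)=t+O(\sigma)$ and $d(a,h)\ge2t-O(\sigma)$.
\end{prop}

\begin{proof}
We have $|h_j|=t\sqrt{\nu_j}+O(\sigma)$ for flat $j$ as well, and $\sum\nu_j=1$. So the first assertion follows from Lemma~\ref{lem:product}.

Using Lemma~\ref{lem:track}, replace $a$ by a chamber $\prod a_i\in I(1,q)$ at distance $O(1)$, with $a_i\in P_i$. By Lemma~\ref{lem:product}, we have $d(a_i,q_i)=t\sqrt{\mu_i}+O(1)$. For flat $i$, the chamber $a_i$ is at distance $O(1)$ from $(1-t/|q|)q_i$.

We have $a\le q\le y\le z\le h$. Let $\A_i$ be the set of walls in $P_i$ separating $a$ from $q$, and let $\B_j$ be the set of walls in $Q_j$ separating $z$ from $h$. Let $a=g_0,\dots,g_e=h$ be a gallery following $[a,h]$. By Lemma~\ref{lem:track},
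\begin{equation}\label{eq:walls}
\text{all but $O(\sigma)$ walls separating $g_n$ from $z$ lie in some $\A_i$ or $\B_j$.}
\end{equation}
Let $A_i(n)$ and $B_j(n)$ count the walls of $\A_i$ and of $\B_j$ separating $g_n$ from $z$. Thus $A_i(e)=B_j(0)=0$. For $n\le n'$, Lemma~\ref{lem:track} applied to $[g_n,h]$ and $[a,g_{n'}]$ gives
\begin{equation}\label{eq:mono}
A_i(n')\le A_i(n)+O(1),\qquad B_j(n)\le B_j(n')+O(1).
\end{equation}

\smallskip\noindent\textbf{Step 1: periods.}
We claim that there is a constant $n_3$ such that for non-flat $i$ and $j\in J(i)$ we always have $\min\{A_i(n),B_j(n)\}\le n_3$. Indeed, the chambers $z,g_n,a,h$ show that the walls counted by $A_i(n)$ meet those counted by $B_j(n)$. Suppose $A_i(n)>n_2$. By Proposition~\ref{prop:barrier}, all but at most $n_2$ of the latter walls lie in $W_L$, where $L=L_i$, or $L=K_i$ is affine. In both cases $N_j\cap L(z)=\emptyset$. The walls of $\B_j$ are crossed by an ascending gallery from $z$ to $zh_j$, so Lemma~\ref{lem:state}(iii) gives the claim.

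For non-flat $i$, let $e_i$ be the first $n$ with $A_i(n)\le n_3$. For non-flat $j$, let $f_j$ be the last $n$ with $B_j(n)\le n_3+1$. By the claim, $e_i\le f_j$ for $j\in J(i)$. By \eqref{eq:mono}, we have $A_i=O(1)$ on $[e_i,e]$ and $B_j=O(1)$ on $[0,f_j]$. We assign weights and periods as follows, treating entries with different names as distinct.
\[
\begin{array}{l|c|c}
\text{subgroup}&\text{weight}&\text{period}\\ \hline
P_i,\ i\text{ flat}&\mu_i&[0,e]\\
P_i,\ i\text{ not flat}&\mu_i&[0,e_i]\\
Q_j,\ j\text{ not flat}&\nu_j&[f_j,e]
\end{array}
\]
For $P$ in this table, let $\omega_P$ be its weight, and let $\pi_P$ be the projection onto $qW_{K_i}$ or $zW_{N_j}$, respectively.

\smallskip\noindent\textbf{Step 2: the estimate on one interval.}
Cut $[0,e]$ at all $e_i$ and $f_j$. Let $[n,n']$, with $n<n'$, be one of the resulting intervals. Call a subgroup \emph{active} if its period contains $[n,n']$. If $P_i$ and $Q_j$ are active, then $j\notin J(i)$. Hence the active subgroups pairwise commute. For the same reason, the sum of $\nu_j$ over active $Q_j$ is at most the sum of $\mu_i$ over inactive $P_i$. So the total active weight is at most $1$.

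We next locate a residue for the product $\Pi$ of the active subgroups. Let $T$ be the union of the $N_j$ with $Q_j$ active. Let $v\in I(q,z)$ be the projection of $q$ onto $zW_{T\cup T^\perp}$. Then $v^{-1}Q_jv=W_{N_j}$ for active $Q_j$. Each active $P_i$ stabilises $zW_{T\cup T^\perp}$ by (P2). So for $s\in K_i$ the projections of $q$ and $qs$ are separated only by $qsq^{-1}$, which shows that $v^{-1}P_iv$ is generated by a subset of $S$. Thus $\Pi v$ is a residue.

By \eqref{eq:walls} and Step~1, only $O(\sigma)$ walls outside $\Pi$ separate $v$ from $g_n$ or from $g_{n'}$. Hence both these chambers are at distance $O(\sigma)$ from $\Pi v$. For a chamber $x=(\prod w_P)v$ of $\Pi v$, with $w_P\in P$, the projection $\pi_P(x)=w_P\pi_P(v)$ is at distance $O(\sigma)$ from $w_Pv$. Lemma~\ref{lem:product} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{eq:CS}
d(g_n,g_{n'})\ge\sum_{P\text{ active}}\sqrt{\omega_P}\;d\big(\pi_P(g_n),\pi_P(g_{n'})\big)-O(\sigma).
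\end{equation}

\smallskip\noindent\textbf{Step 3: summation.}
Let $\delta_P$ be the distance between the values of $\pi_P(g_n)$ at the two ends of the period of $P$. Summing \eqref{eq:CS} over the $O(1)$ intervals gives $d(a,h)\ge\sum_P\sqrt{\omega_P}\,\delta_P-O(\sigma)$.

For flat $i$, the $K_i$-coordinates of $a$ and $h$ give $\delta_{P_i}=2t\sqrt{\mu_i}+O(\sigma)$. For non-flat $i$, the only sets in \eqref{eq:walls} that can intersect $P_i$ are $\A_i$ and the $\B_j$ with $j\in J(i)$. Each of them contains $O(1)$ walls separating $g_{e_i}$ from $z$. Thus $\pi_{P_i}(g_{e_i})$ is at distance $O(\sigma)$ from $q$, and $\delta_{P_i}=t\sqrt{\mu_i}+O(\sigma)$. Symmetrically, $\pi_{Q_j}(g_{f_j})$ is at distance $O(\sigma)$ from $z$, and $\delta_{Q_j}=t\sqrt{\nu_j}+O(\sigma)$. The non-flat $\nu_j$ have the same sum as the non-flat $\mu_i$. Hence $\sum_P\sqrt{\omega_P}\,\delta_P=2t+O(\sigma)$.
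\end{proof}

\section{Colours of markings}\label{sec:markings}

In this section \textbf{$S$ has no virtual factor separator}. In particular, no spherical set separates $S$.

We denote Euclidean comparison angles by $\cang$. Given $c>0$ and a chamber $y$, let
\[
\Cone(y)=\big\{h\in W\ \big|\ d(y,h)\ge1,\ \cang_y(1,h)\ge\pi-|y|^{-c}\big\}.
\]
A \emph{colour} is a maximal gallery-connected subset of $\Cone(y)$. The section is devoted to the following.

\begin{prop}\label{prop:cone}
There is a constant $0<c\le1$ such that the following holds for each chamber $y$ with $|y|$ sufficiently large, and each ascent $s$ of $y$. All but finitely many chambers of $\Sh(y^*)\cup\Sh((ys)^*)$ lie in $\Cone(y)$ and have the same colour.
\end{prop}

\subsection{Choice of scales}
By Ramsey's theorem, there is a constant $M$ such that any labelling of the pairs in $\{1,\dots,M\}$ by subsets of $S$ is constant on the pairs of some $(m+2)$-element subset. Put $E=2m+3$. Define $\lambda$ by $|y|=\lambda^{E(M+1)}$, and put $c=1/(3E(M+1))$. Thus $|y|^{-c}=\lambda^{-1/3}$. We take $\lambda$ large with respect to the finitely many constants occurring below.

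Applying Lemma~\ref{lem:track} $M$ times, we find $v_M\le\dots\le v_1\le y$ with $v_b$ at distance $O(1)$ from the point of $[1,y]$ at distance $\lambda^{Eb}$ from $y$. Label each pair of these chambers by the support of a minimal gallery between them. Choose $m+2$ of them with a constant label $K$. Let $p<q$ be the two least, and put $\rho=d(q,y)$.

We now translate everything by $p^{-1}$, keeping the notation, and call $o$ the image of $1$. We write $\Cone$ for the image of $\Cone(y)$, which is defined by the angles $\cang_y(o,\cdot)$. Until the end of the section, the order and the shadows refer to the new chamber $1$. The galleries from $y$ to $y^*$ and $(ys)^*$ remain ascending, and the shadows of these two chambers can only grow. The data $K,q,y$ are as in Section~\ref{sec:targets}. For $0\le k\le m$, put
\[
\sigma_k=\lambda^{2(m-k)}\rho,\qquad t_k=\lambda\sigma_k.
\]
By the choice of $E$, we have $t_k\le|q|$.

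\begin{lem}\label{lem:incone}
Let $z\ge y$ satisfy $d(y,z)=O(\sigma_k)$, and let $h$ be a target of $z$ at time $t_k$ with error $O(\sigma_k)$. If $g$ is a chamber such that $[y,g]$ passes at distance $O(\sigma_k)$ from $h$, then $g\in\Cone$.
\end{lem}

\begin{proof}
Let $x\in[y,g]$ be at distance $O(\sigma_k)$ from $h$. The point $a'\in[y,o]$ at distance $t_k$ from $y$ is at distance $O(\rho)$ from the point $a$ of Proposition~\ref{prop:straight}. Thus $d(y,x)=t_k(1+O(\lambda^{-1}))$ and $d(a',x)\ge2t_k(1-O(\lambda^{-1}))$. By the monotonicity of comparison angles, $\cang_y(o,g)\ge\cang_y(a',x)\ge\pi-O(\lambda^{-1/2})$.
\end{proof}

\subsection{Complexity zero}

\begin{lem}\label{lem:zero}
Let $z\ge y$ satisfy $\kappa(z)=0$ and $d(y,z)=O(\sigma_0)$. Then all but finitely many chambers of $\Sh(z)$ lie in $\Cone$ and have a common colour, denoted by $\chi(z)$.
\end{lem}

\begin{proof}
Here $N(z)=S$ and there are no flat indices. So the targets at time $t_0$ are just the chambers of $\Sh(z)$ at distance $t_0+O(\sigma_0)$ from $z$. By Lemmas~\ref{lem:track} and~\ref{lem:incone}, there is $n$ such that all $g\in\Sh(z)$ with $\ell(g)\ge n$ lie in $\Cone$.

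Join two such chambers by a gallery in $\Sh(z)$. Suppose that its shortest chamber $g$ has length less than $n$, and let $gr,gr'$ be the neighbours of $g$ on the gallery. The descents of $g$ do not separate $S$. So $r$ and $r'$ are joined in the defining graph by a path of ascents $r=r_0,\dots,r_l=r'$. Bypass $g$ by going from each $gr_i$ to $gr_{i+1}$ through the greatest chamber of $gW_{\{r_i,r_{i+1}\}}$. All the new chambers are greater than $g$. After finitely many such steps, all the lengths are at least $n$.
\end{proof}

\begin{defn}
A chamber $z\ge y$ is \emph{mixed} if $\Sh(z)$ contains chambers $w,w'$ of complexity zero, within distance $\sigma_{\kappa(z)}$ of $y$, with $\chi(w)\ne\chi(w')$.
\end{defn}

The chambers $y^*$ and $(ys)^*$ have complexity zero and are at distance $O(1)$ from $y$. So Proposition~\ref{prop:cone} will follow once we show that no chamber is mixed. By Lemma~\ref{lem:zero}, a mixed chamber has positive complexity.

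\subsection{Markings and moves}
Suppose, for a contradiction, that \textbf{$z$ is a mixed chamber of minimal complexity}. Put $k=\kappa(z)$, $\sigma=\sigma_k$, $t=t_k$ and $N=N(z)\ne S$. A \emph{target} now means a target of $z$ at time $t$ with error $O(\sigma)$.

Let $U=\Sh(z)\cap zW_N$. All the sets $L(x)$, for $L\in\LL$, are constant on $U$. Moreover, $U$ is the product of the convex sets $U_j=\Sh(z)\cap zW_{N_j}$ and of a finite set coming from the spherical factors of $N$. For $x\in U$, we write $x_j$ for the coordinate of $z^{-1}x$ in $W_{N_j}$.

\begin{defn}
A \emph{marking} is a pair $(x,s)$ with $x\in U$, $d(y,x)\le\lambda t/2$ and $s\in S\setminus N$. Its \emph{colour} is $\chi(x,s)=\chi((xs)^*)$.
\end{defn}

All the chambers of $U$ used below are at distance $O(t)$ from $y$, so they satisfy this distance bound. Since $\kappa(xs)<k$, the chamber $xs$ is not mixed. Hence $\chi(w)=\chi(x,s)$ for every $w\ge xs$ of complexity zero within distance $\lambda t=\sigma_{k-1}$ of $y$.

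Consider the chambers $w,w'$ showing that $z$ is mixed. They are not in $U$. Looking at the edges where ascending galleries from $z$ to $w,w'$ leave $U$, we obtain
\begin{equation}\label{eq:two}
\text{two markings $(x,s)$ of distinct colours, both with $d(y,x)=O(\sigma)$.}
\end{equation}

The next lemma is the counterpart of the moves M1 and M2 of \cite{CP,HP}.

\begin{lem}\label{lem:moves}
Markings $(x,s)$ and $(x,r)$ have the same colour if $r$ is adjacent to $s$. Markings $(x,s)$ and $(xr,s)$ have the same colour if $r\in N$ is an ascent of $x$ adjacent to $s$.
\end{lem}

\begin{proof}
In each case both colours equal $\chi(w^*)$, where $w$ is the greatest chamber of $xW_{\{r,s\}}$.
\end{proof}

For a component $A$ of $S\setminus N$, let $C_A$ be the set of elements of $N$ adjacent to some element of $A$. By Lemma~\ref{lem:moves}, the colour $\chi(x,s)$ is the same for all $s\in A$. It is also unchanged when $x$ moves along an ascending gallery with labels in $C_A$.

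If $S=A\cup C_A$, this contradicts \eqref{eq:two}. Thus each $C_A$ separates $S$. It is not a virtual factor separator, and $L_i(z)\subseteq K_i^\perp$. So $C_A^\infty\not\subseteq L_i(z)$ for all $i$. In other words,
\begin{equation}\label{eq:slide}
\text{for all $A$ and $i$, there is $j\in J(i)$ with $C_A\cap N_j$ non-spherical.}
\end{equation}
In particular, plans exist.

\begin{lem}\label{lem:own}
If $x\in U$ is at distance $O(\sigma)$ from a target, then $x\in\Cone$, and $\chi(x,s)$ is the colour of $x$ for every $s\notin N$.
\end{lem}

\begin{proof}
Take a far away $g\ge(xs)^*$, so that $g$ has colour $\chi(x,s)$. By Corollary~\ref{cor:neck}, the geodesic $[y,g]$ passes at distance $O(1)$ from $x$. Follow its remaining part by a gallery from $x$ to $g$. For each chamber $g'$ of this gallery, $[y,g']$ also passes at distance $O(1)$ from $x$. By Lemma~\ref{lem:incone}, the gallery lies in $\Cone$.
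\end{proof}

\subsection{All components agree}
A \emph{direction} is a family $\eta=(\eta_j)$ of points $\eta_j\in\Lambda U_j$, indexed by the non-flat $j$. A direction and a plan determine a target $h$, up to distance $O(1)$, as follows. For non-flat $j$, Lemma~\ref{lem:track} provides $zh_j\in U_j$ at distance $O(1)$ from the point of the ray $[z,\eta_j)$ at time $t\sqrt{\nu_j}$. For flat $i$, we multiply the $K_i$-coordinate of $z$ by $1+t/|q|$ and use Remark~\ref{rem:flat}.

Plans form a convex set, and a small change of the plan moves $h$ by $O(1)$. So by Lemma~\ref{lem:incone} the colour of $h$ depends only on $\eta$. We denote it by $\varphi(\eta)$.

\begin{lem}\label{lem:slide}
If $(x,s)$ is a marking with $d(y,x)=O(\sigma)$, then $\chi(x,s)=\varphi(\eta)$ for some direction $\eta$.
\end{lem}

\begin{proof}
Let $A$ be the component containing $s$. By \eqref{eq:slide}, there is a plan with $\nu_j=0$ whenever $C_A\cap N_j$ is spherical. For such $j$, put $h_j'=1$ and take any $\eta_j$.

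For each other non-flat $j$, take for $\eta_j$ a limit point of the infinite convex set $\Sh(x)\cap xW_{C_A\cap N_j}$. It belongs to $\Lambda U_j$. Choose $xh_j'$ in that convex set at distance $O(1)$ from the point of $[x,\eta_j)$ at time $t\sqrt{\nu_j}$. For flat $j$, we have $N_j\subseteq C_A$ by \eqref{eq:slide}. We then obtain $xh_j'\ge x$ from Remark~\ref{rem:flat}, multiplying the corresponding coordinate of $x$ by $1+t/|q|$.

The chamber $h'=x\prod h_j'$ is reached from $x$ by an ascending gallery with labels in $C_A$. Hence $\chi(x,s)=\chi(h',s)$. The rays $[x,\eta_j)$ and $[z,\eta_j)$ stay at distance $O(\sigma)$. So, comparing coordinates, $h'$ is at distance $O(\sigma)$ from the target determined by $\eta$ and our plan. Lemmas~\ref{lem:incone} and~\ref{lem:own} give $\chi(h',s)=\varphi(\eta)$.
\end{proof}

\begin{lem}\label{lem:constant}
The function $\varphi$ is constant.
\end{lem}

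\begin{proof}
It suffices to compare directions $\eta,\eta'$ that differ at a single non-flat $j$.

\smallskip\noindent\textbf{Case 1: no $i$ satisfies $J(i)=\{j\}$.}
Then some plan has $\nu_j=0$. For that plan, $\eta$ and $\eta'$ determine the same target.

\smallskip\noindent\textbf{Case 2: some $i$ satisfies $J(i)=\{j\}$.}
Fix a plan. Choose targets $h,h'$ for $\eta,\eta'$ differing only in the $j$-th coordinate. Let $V$ be the finite set of $x\in U$ that agree with $h$ in all the other coordinates and satisfy $|x_j|\le t\sqrt{\nu_j}+D$. Here $D$ is a large constant. Following $[z,\eta_j)$ backwards and $[z,\eta_j')$ forwards in the convex set $U_j$, we obtain a gallery from $h$ to $h'$ in $V$.

Call $x\in V$ \emph{calm} if all the markings $(x,s)$ and $(xr,s)$ have the same colour, where $s\notin N$ and $r\in N_j$ is an ascent of $x$. By Lemma~\ref{lem:own}, it suffices to prove that each $x\in V$ is calm. If $|x_j|\ge t\sqrt{\nu_j}$, then $x$ is a target, and it is calm by the same lemma.

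Suppose that some $x\in V$ is not calm, and take it maximal in the order $\le$. Then $|x_j|<t\sqrt{\nu_j}$. For $D$ large, $V$ contains $xr$ for each ascent $r\in N_j$, and contains $xW_{\{r,r'\}}$ for any two adjacent ascents $r,r'\in N_j$. All these chambers other than $x$ are calm.

Let $C$ consist of $N\setminus N_j$ and the descents of $x$ in $N_j$. We colour $S\setminus C$. An element $s\notin N$ gets the colour $\chi(x,s)$. An ascent $r\in N_j$ gets the common colour of the markings at $xr$. Adjacent elements get the same colour. If at least one of them lies outside $N$, this follows from Lemma~\ref{lem:moves}. If they are $r,r'\in N_j$, then both get the colour of the markings at the greatest chamber of $xW_{\{r,r'\}}$, by calmness.

The set $C^\infty$ is the union of the $N_{j'}$ with $j'\ne j$. Since $J(i)=\{j\}$, it is contained in $L_i(z)\subseteq K_i^\perp$. As there is no virtual factor separator, $S\setminus C$ is connected. Thus our colouring is constant and $x$ is calm, contradiction.
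\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
Lemmas~\ref{lem:slide} and~\ref{lem:constant} contradict \eqref{eq:two}. Thus no chamber is mixed, and in particular $\chi(y^*)=\chi((ys)^*)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Pushing galleries to infinity}
Suppose that $S$ has no virtual factor separator. We prove that $\partial X$ is locally connected.

For each $y$ with $|y|$ large, choose $y^+\in\Sh(y^*)$ outside the finitely many exceptions in Proposition~\ref{prop:cone} for the edges incident to $y$. Then $y^+\in\Cone(y)$. For each ascent $s$, there is a gallery from $y^+$ to $(ys)^+$ in $\Cone(y)$. Given a gallery $\gamma_0$ far from $1$, we replace each of its edges by such a gallery, and call the result $\gamma_1$. Iterating, we obtain galleries $\gamma_n$. Each chamber of $\gamma_{n+1}$ lies in $\Cone(y)$ for some chamber $y$ of $\gamma_n$.

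Let $h\in\Cone(y)$, with $|y|^{-c}\le\pi/3$. The comparison triangle gives $|h|\ge|y|+d(y,h)/2\ge|y|+1/2$. So the iteration is well defined, and the $\gamma_n$ leave every ball. The law of sines gives
\[
\cang_1(y,h)\le\pi|y|^{-c}\Big(1-\frac{|y|}{|h|}\Big)\le\frac\pi c\big(|y|^{-c}-|h|^{-c}\big),
\]
where we used $c(1-u)\le1-u^c$ for $0\le u\le1$. Let $\pr_D$ be the radial projection of $X\cup\partial X$ onto the closed ball of radius $D$ about $1$. For $D\le|y|$, we have $d(\pr_Dy,\pr_Dh)\le D\,\cang_1(y,h)$. Hence any sequence with $y_{n+1}\in\Cone(y_n)$ satisfies
\begin{equation}\label{eq:drift}
d(\pr_Dy_0,\pr_Dy_n)\le\frac{\pi D}{c}|y_0|^{-c}\qquad\text{for all $n$ and all $D\le|y_0|$.}
\end{equation}

Fix $\xi\in\partial X$. The compact sets $B_D=\{\zeta\in\partial X\mid d(\pr_D\zeta,\pr_D\xi)\le1\}$ form a neighbourhood basis at $\xi$. Given $D$, let $R$ be large and let $\zeta\in B_R$. For $n>R$, consider the path that descends along $[1,\xi)$ from radius $n$ to radius $R$, crosses over to $[1,\zeta)$, and ascends to radius $n$. Follow it by a gallery $\gamma_0^n$, and apply our procedure $n$ times to obtain $\gamma^n_n$. We view $\gamma_n^n$ as a piecewise geodesic path in $X$.

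By \eqref{eq:drift}, the set $\pr_D(\gamma_n^n)$ lies within $O(DR^{-c})$ of $\pr_D\xi$. We choose $R$ so that this is less than $1$. Applying \eqref{eq:drift} to the endpoints of $\gamma_n^n$, with arbitrary radii, shows that they converge to $\xi$ and $\zeta$. A Hausdorff limit of a subsequence of $(\gamma_n^n)$ in $X\cup\partial X$ is therefore a connected subset of $B_D$ containing $\xi$ and $\zeta$. Thus the component of $\xi$ in $B_D$ contains $B_R$. This holds for all $\xi$ and $D$, so $\partial X$ is locally connected.

\subsection{Separators are obstructions}
For right-angled groups this implication is in \cite{MRT}, and the mechanism is that of \cite{MR}. Let $C$ be a virtual factor separator and let $T=C^\infty$. Write $S\setminus C=A\sqcup B$ with $A,B$ non-empty and not joined by an edge. Then $W=W_{A\cup C}*_{W_C}W_{B\cup C}$.

The Bass--Serre tree divides the complement of each residue $gW_C$ into an \emph{$A$-side} containing $gA$ and a \emph{$B$-side} containing $gB$, with no edge between them. For $b\in B$, the half-space containing $gb$ but not $g$ misses $gW_C$, so it lies on the $B$-side.

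For $g\in W_{T^\perp}$, we have $\Lambda(gW_C)=\Lambda W_T$. Chambers sufficiently close to a point of $\partial X$ can be joined by a gallery close to that point. Hence each point of $\partial X\setminus\Lambda W_T$ lies on a well-defined side of $gW_C$, and this side is locally constant. By Lemma~\ref{lem:product}, the set $\Lambda W_{T^\perp}$ is disjoint from $\Lambda W_T$.

Suppose that $\partial X$ is locally connected. Let $g_n\in W_{T^\perp}$ converge to some $\xi\in\partial X$. Then $\xi$ has a connected neighbourhood $\Omega$ disjoint from $\Lambda W_T$. It lies on one side of each $g_lW_C$. By Corollary~\ref{cor:neck}, if $x_n$ is at distance $O(1)$ from $g_n$, then $\Lambda\Sh(x_n^*)\subseteq\Omega$ for large $n$.

\smallskip\noindent\textbf{Case 1: $T^\perp$ is disjoint from $A$ or from $B$, say from $B$.}
Then $\xi$ lies on the $A$-side of each $g_nW_C$. Any $b\in B$ is an ascent of $g_n$, and $\Sh((g_nb)^*)$ lies on the $B$-side of $g_nW_C$. For large $n$, this is a contradiction.

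\smallskip\noindent\textbf{Case 2: $T^\perp$ contains some $a\in A$ and $b\in B$.}
Take $g_n=(ab)^n$. Again $\xi$ lies on the $A$-side of each $g_lW_C$. Fix a large $n$ and consider the infinite ascending gallery made of the barriers joining $g_n,g_n^*,g_n^{**},\dots$. By Lemma~\ref{lem:fill}, it crosses only finitely many walls in $W_{\{a,b\}}\ne W$. So for large $l$ it lies in the half-space containing $g_lb$ but not $g_l$, hence on the $B$-side of $g_lW_C$. But its limit points lie in $\Omega$, contradiction.

\subsection{The remaining cases}\label{sec:end}
Let $W$ be irreducible and finite, or affine but not infinite dihedral. Then the defining graph is complete, so no set separates $S$. The boundary $\partial X$ is empty or, by Remark~\ref{rem:flat}, a sphere. This completes the proof of the Main Theorem.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Apply Lemma~\ref{lem:product} to the factors $T_j$ of $S$. Then $W_{T_j}$ acts geometrically on $Y_j$, and $\partial X$ is the join of the non-empty $\partial Y_j$. This join is a quotient of the product of these compact spaces with a simplex. It contains their product with the open simplex as an open subset. So it is locally connected exactly when each $\partial Y_j$ is. For infinite dihedral $W_{T_j}$, the space $\partial Y_j$ consists of two points. The other factors are covered by the Main Theorem.
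\end{proof}

\end{document}
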